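\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\ext}{{\textstyle\bigwedge}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Quasiregular curves, translations, and cohomology]{Quasiregular curves, translations, and cohomology:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
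Let $\omega$ be a closed non-vanishing $n$-form on a closed manifold $N$ with de Rham class in the Künneth ideal. By a theorem of Heikkilä, a quasiregular $\omega$-curve $\R^n\to N$ of infinite energy gives rise to a graded algebra homomorphism $H_\dR^*(N)\to\bigwedge^*\R^n$ which does not annihilate $[\omega]$. We give a short and self-contained proof, in which one inequality for translations takes the place of the Poincaré operator and Sobolev compactness. As an application of the same inequality, we recover the fact that the energy assumption holds for every non-constant curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be an oriented Riemannian manifold of dimension $n\ge2$. A continuous map $f\in W^{1,n}_\loc(\R^n,N)$ is called \emph{quasiregular} if, for some $K\ge1$, the operator norm of its differential satisfies $\norm{Df}^n\le K(\star f^*\vol_N)$ almost everywhere. Connected manifolds which receive a non-constant map of this kind are called \emph{quasiregularly elliptic}.

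Prywes \cite{Pr} found the first closed simply connected manifolds without this property, and thereby settled a question of Gromov \cite[p.~200]{Gr}. He proved the following bound: \emph{The $k$th Betti number of a closed quasiregularly elliptic $n$-manifold is at most $\binom nk$.} Heikkilä and Pankka \cite{HP} sharpened the bound to an algebraic statement: \emph{The de Rham algebra of such a manifold is isomorphic to a graded subalgebra of $\bigwedge^*\R^n$.} Heikkilä \cite{He} then extended this statement to the quasiregular curves of Pankka \cite{Pa}. Our purpose is to give a simple proof of Heikkilä's theorem.

From now on, $N$ is a closed and connected Riemannian manifold, $2\le n\le\dim N$, and $\omega\in\Omega^n(N)$ is a closed form with pointwise comass $\norm{\omega}$. A \emph{quasiregular $\omega$-curve} is a continuous map $F\in W^{1,n}_\loc(\R^n,N)$ for which
\[
(\norm{\omega}\circ F)\norm{DF}^n\le K(\star F^*\omega)\quad\text{a.e.~in }\R^n
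\]
with some constant $K\ge1$. We write $K^n(N)\subset H^n_\dR(N)$ for the $n$th layer of the \emph{Künneth ideal}, that is, for the span of the products $c\wedge c'$ in which $c$ and $c'$ have positive degrees adding up to $n$.

\begin{theorem}[{Heikkilä \cite[Theorem 1.8]{He}}]\label{thm:main}
Suppose that $[\omega]\in K^n(N)$ and that $F\colon\R^n\to N$ is a quasiregular $\omega$-curve with
\[
\int_{\R^n}F^*\omega=\infty\quad\text{and}\quad\inf_{\R^n}(\norm{\omega}\circ F)>0.
\]
Then some graded algebra homomorphism $\Phi\colon H^*_\dR(N)\to\bigwedge^*\R^n$ satisfies $\Phi[\omega]\ne0$.
\end{theorem}

The condition on the infimum is automatic if $\omega$ has no zeros, so this statement includes \cite[Theorem 1.2]{He}. In \cite{He} it is also assumed that $N$ is oriented and that $[\omega]\ne0$; we need neither assumption.

Our proof also gives, in a few more lines, the following form of the result.

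\begin{corollary}\label{cor:nonconstant}
The conclusion of Theorem~\ref{thm:main} holds for every closed form $\omega\in\Omega^n(N)$ admitting a non-constant quasiregular $\omega$-curve $F\colon\R^n\to N$ with $\inf_{\R^n}(\norm{\omega}\circ F)>0$. In particular, if $N$ is a quasiregularly elliptic $n$-manifold, then $H^*_\dR(N)$ embeds into $\bigwedge^*\R^n$ as a graded algebra.
\end{corollary}

Previously, the energy assumption was removed by separate arguments: the growth theorem of Bonk and Heinonen \cite[Theorem 1.11]{BH} for maps, and a removability theorem of Ikonen \cite[Corollary 1.15]{Ik} for curves.

\subsection*{Idea of the proof}

We keep the outline due to Prywes, Heikkilä, and Pankka: rescale the curve, take limits of normalized pull-backs, and evaluate the limits at a point. For the same outline in the Lipschitz category, see Berdnikov and Manin \cite{BM} and Manin and Prywes \cite{MP}. Rescaling reduces Theorem~\ref{thm:main} to the following local statement; compare \cite[Theorem 1.10]{He}. That quasiregularity plays no role after this reduction was observed by Heikkilä and Kangasniemi \cite{HK}.

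\begin{theorem}\label{thm:local}
Suppose that $[\omega]\in K^n(N)$. Let $U\subset\R^n$ be bounded and open, and let $F_j\in W^{1,n}(U,N)$ be continuous maps for which
\begin{equation}\label{eq:local}
\lambda_j:=\norm{DF_j}_{L^n(U)}\to\infty\quad\text{and}\quad\liminf_{j\to\infty}\lambda_j^{-n}\int_U\eta F_j^*\omega>0
\end{equation}
with some $\eta\in C_0^\infty(U)$. Then some graded algebra homomorphism $\Phi\colon H^*_\dR(N)\to\bigwedge^*\R^n$ satisfies $\Phi[\omega]\ne0$.
\end{theorem}

The difficulty is to show that the limits respect products. In \cite{He}, one represents classes by harmonic forms, applies the Poincaré operator of Iwaniec and Lutoborski \cite{IL} to their pull-backs, and uses its compactness to obtain a strong limit of primitives. The top degree is then handled separately, through convergence of measures. The shortest account known to us, given for maps in \cite[Section~2]{MP}, also rests on strongly convergent Sobolev primitives, which it quotes from \cite{Pr}.

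We construct no such primitives. Instead, we move the two factors of a product apart. If $a$ and $b$ are closed, then the function
\[
y\mapsto\int\varphi\wedge a\wedge b(\,\cdot+y)
\]
is Lipschitz, with a constant that involves no derivatives of $a$ or $b$. Averaging over small $y$ allows us to replace $b$ by its local means, and local means of weakly convergent forms converge pointwise. This proves multiplicativity in all degrees at once. Sending $y$ to infinity instead proves that non-constant curves have infinite energy. Beyond smooth calculus and $\dim H^*_\dR(N)<\infty$, the proof of Theorem~\ref{thm:main} uses only mollification and textbook properties of $L^p$-spaces.

The weak continuity of products of closed forms is itself classical. It is a form of the div--curl lemma of Murat \cite{Mu} and Tartar \cite{Ta}; see Robbin, Rogers, and Temple \cite{RRT}. Averaging the homotopy formula for translations is the device behind de Rham's regularization of currents \cite[\S15]{dR}.

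\subsection*{Organization of the article}

Section~\ref{sec:reduction} contains the rescaling and Section~\ref{sec:prelim} the translation inequality. The limit is constructed in Section~\ref{sec:limit} and evaluated in Section~\ref{sec:proof}, which completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:nonconstant} is proved in Section~\ref{sec:finite}.

\section{Reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:local}}\label{sec:reduction}

The reduction consists of choosing a cube of almost maximal energy. This is a short substitute for Rickman's Hunting Lemma (\cite[Lemma 5.1]{Ri}, \cite[Lemma 2.1]{BP}), in the spirit of Simon's absorption argument \cite{Si}. Cubes are open and parallel to the axes, and $tQ$ is the cube concentric with $Q$ whose side is $t$ times as long.

\begin{proposition}\label{prop:reduction}
Let $F$ be as in Theorem~\ref{thm:main} and let $U=(-2,2)^n$. There are $x_j\in\R^n$ and $r_j>0$ for which the maps $F_j\colon U\to N$, $x\mapsto F(x_j+r_jx)$, satisfy \eqref{eq:local}.
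\end{proposition}

\begin{proof}
Since $\inf(\norm{\omega}\circ F)>0$, there is a constant $K'$ such that
\begin{equation}\label{eq:distortion}
\norm{DF}^n\le K'(\star F^*\omega)\quad\text{a.e.~in }\R^n.
\end{equation}
The measure $\mu(E)=\int_E\norm{DF}^n$ is locally finite, and $\mu(\R^n)=\infty$ because $\star F^*\omega\le\norm{\omega}_\infty\norm{DF}^n$. Hence the numbers
\[
M_j=\sup\{\mu(Q)\colon Q\text{ is a cube with }3Q\subset(-j,j)^n\}
\]
are finite and tend to infinity. Choose one of these cubes, $Q_j=x_j+r_j(-1,1)^n$, with $\mu(Q_j)\ge M_j/2$. Up to a null set, $2Q_j$ is the union of $4^n$ cubes $Q$ of side $r_j$, and each of them satisfies $3Q\subset3Q_j$. Thus
\[
M_j/2\le\mu(Q_j)\le\mu(2Q_j)\le4^nM_j.
\]
A change of variables gives $\lambda_j^n=\mu(2Q_j)$, so $\lambda_j\to\infty$. If $\eta\in C_0^\infty(U)$ is non-negative and equals $1$ on $(-1,1)^n$, then \eqref{eq:distortion} yields
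\[
K'\int_U\eta F_j^*\omega\ge\mu(Q_j)\ge\frac{\lambda_j^n}{2\cdot4^n}.\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We need two inequalities, each obtained by one integration by parts. For a form $b$ defined in a subset of $\R^n$, let $S_yb=b(\,\cdot+y)$ be its translate and $\iota_yb$ its contraction with the vector $y\in\R^n$. We write $\Omega_0^k(U)$ for the smooth $k$-forms with compact support in $U$. For $\alpha\in\Omega^k(N)$, we have the pointwise bound
\begin{equation}\label{eq:pointwise}
\norm{F^*\alpha}\le\norm{\alpha}_\infty\norm{DF}^k.
\end{equation}

\begin{lemma}\label{lem:parts}
Let $U\subset\R^n$ be open, let $F\in W^{1,n}_\loc(U,N)$ be continuous, and let $\varphi\in\Omega_0^{n-k}(U)$, where $1\le k\le n$. For $\tau\in\Omega^{k-1}(N)$, we have
\begin{equation}\label{eq:exact}
\abs{\int_U\varphi\wedge F^*d\tau}\le C\int_U\norm{d\varphi}\,\norm{DF}^{k-1}.
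\end{equation}
For closed forms $\alpha\in\Omega^p(N)$ and $\beta\in\Omega^q(N)$ with $p,q\ge1$ and $p+q=k$, and for $|y|<\dist(\spt\varphi,\R^n\setminus U)$, we have
\begin{equation}\label{eq:translation}
\abs{\int_U\varphi\wedge F^*\alpha\wedge(S_yF^*\beta-F^*\beta)}\le C|y|\,\norm{d\varphi}_\infty\int_U\norm{DF}^k.
\end{equation}
The constants depend only on $n$ and the supremum norms of $\tau$, $\alpha$, and $\beta$.
\end{lemma}

\begin{proof}
Assume first that $F$ is smooth. Then \eqref{eq:exact} follows from Stokes' theorem and \eqref{eq:pointwise}. The forms $a=F^*\alpha$ and $b=F^*\beta$ are closed, so Cartan's formula reads $\partial_tS_{ty}b=d(\iota_yS_{ty}b)$, and Stokes' theorem gives
\[
\frac{d}{dt}\int\varphi\wedge a\wedge S_{ty}b=\pm\int d\varphi\wedge a\wedge\iota_yS_{ty}b,\qquad0\le t\le1.
\]
By \eqref{eq:pointwise} and Hölder's inequality with exponents $k/p$ and $k/q$, the absolute value of the right side is at most
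\[
C|y|\,\norm{d\varphi}_\infty\int_{\spt\varphi}\norm{DF(x)}^p\norm{DF(x+ty)}^q\,dx\le C|y|\,\norm{d\varphi}_\infty\int_U\norm{DF}^k.
\]
Integration in $t$ proves \eqref{eq:translation}.

In general, take an open set $U'\Subset U$ containing the closed $|y|$-neighborhood of $\spt\varphi$, with $y=0$ in the case of \eqref{eq:exact}. Regard $N$ as a submanifold of a Euclidean space, mollify $F$, and project back to $N$. As $F$ is continuous, this produces smooth maps $U'\to N$ converging to $F$ uniformly and in $W^{1,n}(U')$. Their pull-backs of any smooth $m$-form, $1\le m\le n$, converge in $L^{n/m}(U')$. Hence both inequalities, applied in $U'$, pass to the limit.
\end{proof}

\section{Limits of normalized pull-backs}\label{sec:limit}

Let $U$, $F_j$, and $\lambda_j$ be as in Theorem~\ref{thm:local}. For $\alpha\in\Omega^k(N)$ with $0\le k\le n$, we set $F_j^!\alpha=\lambda_j^{-k}F_j^*\alpha$. The limits of these forms will define a map on the space
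\[
V=H^0_\dR(N)\oplus\dots\oplus H^{n-1}_\dR(N)\oplus K^n(N).
\]

\begin{proposition}\label{prop:limit}
After passing to a subsequence, there is a graded linear map $\Psi\colon V\to L^1(U;\bigwedge^*\R^n)$ such that $F_j^!\alpha\to\Psi[\alpha]$ in the sense of distributions whenever $\alpha$ is closed and $[\alpha]\in V$. It satisfies $\Psi1=1$ and
\begin{equation}\label{eq:product}
\Psi(c\wedge c')=\Psi c\wedge\Psi c'\quad\text{a.e.~in }U
\end{equation}
for all classes $c$ and $c'$ of positive degrees adding up to at most $n$.
\end{proposition}

\begin{proof}
Below, $C$ does not depend on $j$, $y$, or $\varepsilon$. Since $U$ is bounded, we have $\int_U\norm{DF_j}^m\le C\lambda_j^m$ for $0\le m\le n$. Thus \eqref{eq:exact} gives
\[
\abs{\int\varphi\wedge F_j^!d\tau}\le C\lambda_j^{-1}\to0
\]
for each test form $\varphi$. For closed $\alpha$, the existence and the value of the distributional limit of $F_j^!\alpha$ therefore depend only on $[\alpha]$. We call this limit $\Psi[\alpha]$. The map $\Psi$ is linear where it is defined, and $\Psi1=1$.

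If $\alpha$ has degree $1\le k\le n-1$, then $(F_j^!\alpha)$ is bounded in the reflexive space $L^{n/k}$ by \eqref{eq:pointwise}. As $H_\dR^*(N)$ is finite-dimensional, we may pass to a subsequence for which $\Psi$ is defined in all these degrees. By boundedness, $F_j^!\alpha\to\Psi[\alpha]$ weakly in $L^{n/k}$ for each closed form $\alpha$ of such a degree $k$.

Now let $\alpha$ and $\beta$ be closed forms of degrees $p,q\ge1$ with $p+q\le n$, and let $\varphi\in\Omega_0^{n-p-q}(U)$. Write $a_j=F_j^!\alpha$ and $b_j=F_j^!\beta$, and let $a$ and $b$ be their weak limits. For small $\varepsilon>0$ and $x\in\spt\varphi$, denote by $b_j^\varepsilon(x)$ and $b^\varepsilon(x)$ the means of $b_j$ and $b$ over the ball $B^n(x,\varepsilon)$. Dividing \eqref{eq:translation} by $\lambda_j^{p+q}$ and averaging over $|y|<\varepsilon$, we get
\[
\abs{\int\varphi\wedge a_j\wedge b_j-\int\varphi\wedge a_j\wedge b_j^\varepsilon}\le C\varepsilon.
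\]
For fixed $\varepsilon$, the weak convergence of $b_j$ implies that $b_j^\varepsilon\to b^\varepsilon$ pointwise and boundedly on $\spt\varphi$, and hence in $L^{n/(n-p)}(\spt\varphi)$. Since $a_j\to a$ weakly in $L^{n/p}$, it follows that
\[
\limsup_{j\to\infty}\abs{\int\varphi\wedge a_j\wedge b_j-\int\varphi\wedge a\wedge b^\varepsilon}\le C\varepsilon.
\]
As $\varepsilon\to0$, we have $b^\varepsilon\to b$ in $L^{n/q}(\spt\varphi)$. We conclude that $F_j^!(\alpha\wedge\beta)=a_j\wedge b_j$ converges in the sense of distributions to the integrable form $a\wedge b$. This proves \eqref{eq:product}, and also that $\Psi$ is defined on $K^n(N)$ with values in $L^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

It remains to evaluate $\Psi$ at a suitable point.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Psi$ be given by Proposition~\ref{prop:limit}. Since $[\omega]\in V$, condition \eqref{eq:local} gives $\int_U\eta\Psi[\omega]>0$. So $\Psi[\omega]$ is non-zero on a set of positive measure.

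Choose a homogeneous basis $c_0=1,c_1,\dots,c_m$ of $V$ and everywhere defined representatives of the forms $\Psi c_i$, with $\Psi c_0\equiv1$. For $x\in U$, define a graded linear map $\Phi_x\colon V\to\bigwedge^*\R^n$ by $\Phi_xc_i=(\Psi c_i)(x)$. For each fixed $c\in V$, we have $\Phi_xc=(\Psi c)(x)$ almost everywhere. By \eqref{eq:product}, the finitely many identities
\[
\Phi_x(c_i\wedge c_\ell)=\Phi_xc_i\wedge\Phi_xc_\ell,\qquad\deg c_i+\deg c_\ell\le n,
\]
hold for almost every $x$. Fix a point $x$ at which they all hold and $\Phi_x[\omega]\ne0$.

Extend $\Phi_x$ to a graded linear map $\Phi\colon H^*_\dR(N)\to\bigwedge^*\R^n$ in any way. Then $\Phi(c\wedge c')=\Phi c\wedge\Phi c'$ for all homogeneous $c$ and $c'$. Indeed, this is clear if one factor has degree zero, and both sides vanish if the degrees add up to more than $n$. In the remaining cases $c$, $c'$, and $c\wedge c'$ lie in $V$, and the identities above apply.
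\end{proof}

Together with Proposition~\ref{prop:reduction}, this proves Theorem~\ref{thm:main}.

\section{Curves of finite energy}\label{sec:finite}

Corollary~\ref{cor:nonconstant} comes from using \eqref{eq:translation} with large translations.

\begin{proposition}\label{prop:finite}
Let $[\omega]\in K^n(N)$ and let $F\in W^{1,n}_\loc(\R^n,N)$ be a continuous map with $\norm{DF}\in L^n(\R^n)$. Then $\int_{\R^n}F^*\omega=0$.
\end{proposition}

\begin{proof}
By linearity, we may assume that $\omega=d\tau$ or that $\omega=\alpha\wedge\beta$, where $\alpha$ and $\beta$ are closed and have positive degrees $p$ and $q$. Let $\varphi_R(x)=\varphi(x/R)$, where $\varphi\in C_0^\infty(\R^n)$ equals $1$ on the unit ball.

In the first case, \eqref{eq:exact} and Hölder's inequality give
\[
\abs{\int\varphi_RF^*d\tau}\le C\norm{d\varphi}_{L^n}\Bigl(\int_{|x|\ge R}\norm{DF}^n\Bigr)^{\frac{n-1}n},
\]
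and we let $R\to\infty$. In the second case, $\norm{d\varphi_R}_\infty\to0$, so \eqref{eq:translation} gives
\[
\int_{\R^n}F^*\alpha\wedge F^*\beta=\int_{\R^n}F^*\alpha\wedge S_yF^*\beta\quad\text{for every }y\in\R^n.
\]
The right side tends to zero as $|y|\to\infty$, because $F^*\alpha\in L^{n/p}$ and $F^*\beta\in L^{n/q}$ with finite conjugate exponents.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonconstant}]
Suppose that $[\omega]\in K^n(N)$. Inequality \eqref{eq:distortion} holds and $F$ is non-constant, so $\int_{\R^n}F^*\omega>0$. If this integral were finite, then \eqref{eq:distortion} would give $\norm{DF}\in L^n(\R^n)$, contrary to Proposition~\ref{prop:finite}. Hence Theorem~\ref{thm:main} applies.

If $[\omega]\notin K^n(N)$, take a linear map $H^n_\dR(N)\to\bigwedge^n\R^n$ which vanishes on $K^n(N)$ but not at $[\omega]$. Extending it by $1\mapsto1$, and by zero in all other degrees, we obtain the required homomorphism.

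Finally, let $\dim N=n$ and $\omega=\vol_N$. By Poincaré duality, every non-zero homogeneous class $c$ satisfies $c\wedge c'=[\vol_N]$ for some $c'$. Thus $\Phi c\ne0$, and the graded map $\Phi$ is injective.
\end{proof}

\end{document}
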